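\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\def\R{\mathbb{R}}
\def\finedim{\hfill$\square$\par\medskip}

\title{On a weighted anisotropic Sobolev inequality\\ of Filippas, Moschini and Tertikas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

The purpose of this article is to give a short proof of the weighted anisotropic Sobolev inequality of Filippas, Moschini and Tertikas \cite{FMT}. The proof uses only the fundamental theorem of calculus and the inequalities of H\"older and Minkowski.

Inequalities of this kind come from the theory of phase transitions. In their study of the regularity of transition layers, Caffarelli and C\'ordoba \cite{CC} needed Sobolev inequalities on a cylinder in which the axial and the transversal derivatives carry different powers of the distance to the bases. Similar energies are associated with operators of Grushin type. The precise range of exponents was found in \cite{FMT}.

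Points of $\R^N$ will be written as $(x',\lambda)$, with $x'=(x_1,\dots,x_{N-1})$, and the two cylinders involved are
\[
\mathcal H_1:=\{|x'|<1\},\qquad \mathcal C_1:=\{|x'|<1,\ |\lambda|<1\}.
\]
The inequality in question is
\begin{equation}\label{main}
\left(\int_{\mathcal C_1}(1-|\lambda|)^\alpha|f|^Q\,dx'd\lambda\right)^{\frac2Q}
\le C\int_{\mathcal C_1}(1-|\lambda|)^\alpha
\left(|\nabla_{x'}f|^2+(1-|\lambda|)^\sigma|\partial_\lambda f|^2\right)dx'd\lambda,
\end{equation}
with $C$ depending only on $N,\alpha,\sigma,Q$. We prove the following statement, which is Theorem 1.1 of \cite{FMT}.

\begin{theorem}\label{th1}
Assume $N\ge2$ and $\alpha>-1$.

\noindent (i) If $-2\alpha<\sigma<2$, then (\ref{main}) holds for all $f\in C_0^\infty(\mathcal H_1)$ whenever
\[
2\le Q\le Q_{cr}:=\frac{2D}{D-2},\qquad\text{where}\quad D:=N+\frac{2\alpha+\sigma}{2-\sigma}.
\]
(ii) If $\sigma=2$, then (\ref{main}) holds on $C_0^\infty(\mathcal H_1)$ for $Q=2$. For $Q>2$ it is false, even on $C_0^\infty(\mathcal C_1)$.
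\end{theorem}

The proof of (i) in \cite{FMT} first makes the energy isotropic by the substitution $s=(1-\lambda)^{1-\sigma/2}$. It then invokes a two-weight inequality in the half space, of the type studied by Maz'ya \cite[Section 2.1.6]{M}, which is derived by interpolating between the Euclidean Sobolev inequality and a Hardy inequality. A cutoff argument and a second use of the Sobolev inequality remove the boundary condition at $s=1$. Today the half-space inequality could also be taken from Cabr\'e and Ros-Oton \cite{CR} or from Nguyen \cite{Ng}, who obtain its best constant by the ABP method and by mass transport, respectively.

We need none of these steps, and we do not assume any Sobolev or isoperimetric inequality. The weighted interval by itself satisfies an $L^1$ Sobolev inequality of dimension $D-N+1$, in general not an integer. Each variable $x_i$ then raises the dimension by one, at the cost of one application of H\"older's inequality in which the weights play no role. All $N\ge2$ are treated together.

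The ideas behind this have a history. That isoperimetric dimensions add under products is a theorem of Grigor'yan \cite{Gr}; see also \cite{CGL}. A remark at the end of Section 2 of \cite{CR} points out that this theorem reduces the isoperimetric inequality with monomial weights to one variable, and this is the closest precedent for our approach. In place of the product theorem and the coarea formula we use the inductive step of the classical argument of Gagliardo \cite{Ga} and Nirenberg \cite{Ni} (see \cite[Chapter V]{St}), started from a non-integer dimension. An induction on the dimension also appears in \cite{GTT}, for Grushin gradients, with a weighted Hardy--Sobolev theorem as its initial case. The passage from $L^1$ to $L^2$ through a power of $|f|$ is standard. It is used in \cite{FMT} too, as is the Poincar\'e inequality in $x'$.

Changing one line of the proof gives a second result.

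\begin{theorem}\label{th2}
Assume $N\ge2$, and let $\alpha,\sigma$ be real numbers with $2\alpha+\sigma\le0$. Then (\ref{main}) holds for all $f\in C_0^\infty(\mathcal C_1)$, for $2\le Q\le\frac{2N}{N-2}$ if $N\ge3$ and for $2\le Q<\infty$ if $N=2$.
\end{theorem}

This contains Theorems 1.2 and 1.3 of \cite{FMT}, where $\alpha<-1$ and $2\le\sigma<-2\alpha$. It also covers the range $2<Q<Q_{cr}$ left open there for $\sigma>2$, although that range can equally be obtained by interpolating between the two endpoint cases proved in \cite{FMT}.

Section 2 contains the whole proof of Theorem \ref{th1}(i), and Section 3 that of Theorem \ref{th1}(ii). Neither depends on Section 4, where Theorem \ref{th2} is proved.

\section{The case $\sigma<2$}

Since $(a+b)^{2/Q}\le a^{2/Q}+b^{2/Q}$, it suffices to prove (\ref{main}) on each of the symmetric halves $\pm\lambda>0$ of $\mathcal C_1$. On either half we write $t=1-|\lambda|$, so that $f=f(x',t)$ is smooth on $\R^{N-1}\times[0,1]$ and vanishes for $|x'|\ge1$. For $0\le j\le N-1$ let
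\[
d\mu_j:=t^\alpha\,dx_1\cdots dx_j\,dt\qquad\text{on }\R^j\times(0,1).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\mu_{N-1})$, and $p'$ for the exponent conjugate to $p$. The goal is
\begin{equation}\label{goal}
\|f\|_Q^2\le C\,E(f),\qquad
E(f):=\int\left(|\nabla_{x'}f|^2+t^\sigma|\partial_tf|^2\right)d\mu_{N-1}.
\end{equation}
From $|f|\le\int_{-1}^1|\partial_{x_1}f|\,dx_1$ and the Cauchy--Schwarz inequality we get, for any $\alpha$ and $\sigma$, the Poincar\'e inequality
\begin{equation}\label{poinc}
\|f\|_2^2\le4E(f).
\end{equation}

\medskip
\noindent{\em Proof of Theorem \ref{th1}(i):} Put
\[
\nu:=\frac{2(\alpha+1)}{2-\sigma}.
\]
The hypotheses give $\nu>1$, and we have
\[
\frac{\alpha+1}{\nu'}=\alpha+\frac\sigma2,\qquad D=\nu+N-1>2.
\]
We claim that there is $K=K(\alpha,\sigma)\ge1$ such that, for $0\le j\le N-1$ and every $u\in C^1(\R^j\times[0,1])$ with bounded support,
\begin{equation}\label{claim}
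\|u\|_{L^{(\nu+j)'}(\mu_j)}\le J_j(u):=
K\int\Big(|u|+t^{\sigma/2}|\partial_tu|+\sum_{i=1}^j|\partial_{x_i}u|\Big)\,d\mu_j .
\end{equation}
No condition is imposed on $u$ at $t=0$ or at $t=1$.

\smallskip
\noindent{\bf step 1} (The case $j=0$). We have $|u(t)|\le|u(1)|+\int_0^1\chi_{(0,s)}(t)\,|u'(s)|\,ds$, and the norm of $\chi_{(0,s)}$ in $L^{\nu'}(\mu_0)$ is $c\,s^{\alpha+\sigma/2}$, where $c=(\alpha+1)^{-1/\nu'}$. By Minkowski's integral inequality,
\[
\|u\|_{L^{\nu'}(\mu_0)}\le c\,|u(1)|+c\int s^{\sigma/2}|u'(s)|\,d\mu_0(s).
\]
Moreover, since $\alpha+1>0$ and $s\le s^{\sigma/2}$ on $(0,1)$,
\[
|u(1)|=\left|\int_0^1(s^{\alpha+1}u)'\,ds\right|
\le\int\left((\alpha+1)|u|+s^{\sigma/2}|u'|\right)d\mu_0(s).
\]
These two estimates give (\ref{claim}) for $j=0$.

\smallskip
\noindent{\bf step 2} (Adding one variable). Assume (\ref{claim}) for some $j<N-1$, and set $d=\nu+j$. Write $u=u(x,y)$, where $x=x_{j+1}$ and $y\in\R^j\times[0,1]$. Then
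\[
|u(x,y)|\le M(y):=\int_\R|\partial_xu(\xi,y)|\,d\xi,
\qquad \|M\|_{L^1(\mu_j)}\le J_{j+1}(u).
\]
Applying H\"older's inequality in $y$, and then (\ref{claim}) to each slice $u(x,\cdot)$, we obtain
\begin{align*}
\int|u|^{1+\frac1d}\,d\mu_{j+1}
&\le\int_\R\int M^{\frac1d}\,|u|\,d\mu_j\,dx
\le\|M\|_{L^1(\mu_j)}^{\frac1d}\int_\R\|u(x,\cdot)\|_{L^{d'}(\mu_j)}\,dx\\
&\le J_{j+1}(u)^{\frac1d}\int_\R J_j(u(x,\cdot))\,dx
\le J_{j+1}(u)^{1+\frac1d}.
\end{align*}
As $1+\frac1d=(d+1)'$, this is (\ref{claim}) for $j+1$. The claim is proved.

\smallskip
\noindent{\bf step 3} (From $L^1$ to $L^2$). For $Q\ge2$, take $j=N-1$ and $u=|f|^{1+Q/2}$ in (\ref{claim}). This function is $C^1$, and each of its partial derivatives satisfies $|\partial u|=(1+\frac Q2)|f|^{Q/2}|\partial f|$. The Cauchy--Schwarz inequality and (\ref{poinc}) give
\begin{equation}\label{power}
\|f\|_{(1+Q/2)D'}^{1+Q/2}
\le C\,\|f\|_Q^{Q/2}\left(\|f\|_2+E(f)^{1/2}\right)
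\le 3C\,\|f\|_Q^{Q/2}\,E(f)^{1/2}.
\end{equation}
For $Q=Q_{cr}$ we have $(1+\frac Q2)D'=\frac{2(D-1)}{D-2}\cdot\frac D{D-1}=Q$. The norm $\|f\|_Q$ is finite, because $f$ is bounded and $\{|x'|<1\}$ has finite $\mu_{N-1}$-measure. If it is not zero, we divide by $\|f\|_Q^{Q/2}$ and get (\ref{goal}). The exponents $2\le Q<Q_{cr}$ follow by H\"older's inequality on the same set of finite measure.
\finedim

\section{The critical case $\sigma=2$}

\noindent{\em Proof of Theorem \ref{th1}(ii):} The assertion for $Q=2$ is (\ref{poinc}). For $Q>2$, fix a nonzero $\phi\in C_0^\infty(\{|x'|<1\}\times(0,1))$, extended by zero, and set $f_\epsilon(x',t):=\phi(x',t/\epsilon)$ for $0<\epsilon<1$. Placed on one half of the cylinder and extended by zero to the other, $f_\epsilon$ belongs to $C_0^\infty(\mathcal C_1)$. The operator $t\partial_t$ commutes with dilations of $t$, so
\[
\|f_\epsilon\|_Q^Q=\epsilon^{\alpha+1}\|\phi\|_Q^Q,\qquad
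E(f_\epsilon)=\epsilon^{\alpha+1}E(\phi).
\]
Thus $\|f_\epsilon\|_Q^2/E(f_\epsilon)$ is a positive multiple of $\epsilon^{-(\alpha+1)(1-2/Q)}$, which tends to infinity as $\epsilon\to0$.
\finedim

\noindent{\bf Remark.} A similar dilation shows that $Q_{cr}$ is optimal in part (i). If $\ell=\epsilon^{1-\sigma/2}$ and $f=\phi(x'/\ell,t/\epsilon)$, then $\|f\|_Q^Q=\ell^D\|\phi\|_Q^Q$ and $E(f)=\ell^{D-2}E(\phi)$. Letting $\ell\to0$ in (\ref{goal}) forces $2D/Q\ge D-2$.

\section{The case $2\alpha+\sigma\le0$}

\noindent{\em Proof of Theorem \ref{th2}:} We keep the notation of Section 2 but take $\nu=1$, $\nu'=\infty$, and restrict (\ref{claim}) to functions that vanish near $t=0$. All integrals are then finite, whatever the value of $\alpha$. Since $t^{\alpha+\sigma/2}\ge1$ on $(0,1)$, step 1 is replaced by
\[
\sup|u|\le\int_0^1|u'|\,dt\le\int t^{\sigma/2}|u'|\,d\mu_0 .
\]
Step 2 is unchanged, so (\ref{power}) holds with $N$ in place of $D$.

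If $N\ge3$, the choice $Q=\frac{2N}{N-2}$ in (\ref{power}) gives (\ref{goal}) for this exponent, as before. If $N=2$, then $(1+\frac Q2)N'=Q+2$, and (\ref{power}) shows that (\ref{goal}) for $Q$ implies (\ref{goal}) for $Q+2$. Starting from (\ref{poinc}), we reach every even $Q$. In both cases the intermediate exponents follow from (\ref{poinc}) and H\"older's inequality in the form
\[
\|f\|_Q\le\|f\|_2^{1-\theta}\|f\|_{Q_1}^{\theta},\qquad
\frac1Q=\frac{1-\theta}2+\frac\theta{Q_1},\quad 0\le\theta\le1,
\]
where $Q_1\ge Q$ is an exponent already obtained.
\finedim

\end{document}
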